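\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\PL{\textnormal{PL}}
\def\fix{\textnormal{fix}}

\begin{document}

\title{Verbal width in subgroups of $\PL^+(I)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every word has finite width in every finitely generated subgroup of $\PL^+(I)$. Hence stable $W$-length vanishes in all subgroups of $\PL^+(I)$, for every set of words $W$. We also determine the words whose width is bounded in terms of the number of generators.
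\end{abstract}

\maketitle

\section{Introduction}

This paper proves a boundedness theorem for verbal subgroups in $\PL^+(I)$, the group of increasing piecewise linear homeomorphisms of $I=[0,1]$. Calegari \cite{Cal} showed that stable commutator length vanishes in every subgroup of $\PL^+(I)$. We replace the commutator by an arbitrary word, and sublinear growth along the powers of one element by a bound valid for all elements. That is, if $G<\PL^+(I)$ is finitely generated and $w$ is any word, then every element of $w(G)$ is a product of a bounded number of values of $w$ and their inverses (Theorem~A). In particular, stable $W$-length vanishes in every subgroup of $\PL^+(I)$, finitely generated or not, for every set of words $W$. This answers, for $\PL$ groups, a question of Calegari and Zhuang \cite[\S 1.1]{CZ}.

Earlier work went beyond Calegari's theorem in two directions:
\begin{itemize}
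\item Bounded cohomology. Vanishing was proved in degree two for all subgroups of $\PL^+(I)$ by Fournier-Facio and Lodha \cite{FFL}, and in all positive degrees for Thompson's group by Monod \cite{Mon}. Campagnolo, Fournier-Facio, Lodha and Moraschini \cite{CFLM} proved it in all positive degrees, with separable dual coefficients, for all subgroups of $\PL^+(I)$ and all piecewise projective groups of the line.
\item Uniform simplicity. Using a method of Burago, Ivanov and Polterovich \cite{BIP}, Gal and Gismatullin \cite{GG} proved that a boundedly supported proximal group has uniformly simple commutator subgroup; see also \cite{BTV}. This implies that every word has finite width in Thompson's group itself, as asked in \cite[Problem 2]{MN}. It does not apply to general subgroups.
\end{itemize}

For the word $[x,y]$, Theorem~A follows quickly from \cite{Cal}, \cite{BIP} and a theorem of Stroud on metabelian groups. For general words it is not a consequence of any vanishing theorem in bounded cohomology, or even of amenability: Roman'kov \cite{Rom} found finitely generated solvable groups in which $[[x_1,x_2],[x_3,x_4]]$ has infinite width. Most of our work concerns subgroups of products of wreath products, which include solvable groups of every derived length.

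In \S\ref{sharp} we show that the result is sharp in three respects. The width of a nontrivial word $w$ in the free group $F$ is bounded in terms of the number of generators of $G$ exactly when $w\notin F''(F')^p$ for all primes $p$ (Theorem~B). Finite generation cannot be dropped. Finally, Theorem~A fails for piecewise linear groups of the real line, and therefore for piecewise projective groups.

\section{Background material}

We write $[x,y]=xyx^{-1}y^{-1}$ and $x^y=yxy^{-1}$. The derived series of $G$ is $G=G^{(0)},G',G'',\dots,G^{(n)},\dots$. Wreath products are restricted. A \emph{word} is an element of the free group $F$ of countably infinite rank. The \emph{depth} of a word $w\ne1$ is the largest $n$ with $w\in F^{(n)}$.

\begin{definition}
The \emph{$w$-values} in $G$ are the elements $w(g_1,\dots,g_k)$ with $g_i\in G$. They generate the \emph{verbal subgroup} $w(G)$. The \emph{length} $\ell_w(g)$ of $g\in w(G)$ is the least number of $w$-values and their inverses with product $g$. A subset of $w(G)$ is \emph{bounded} if $\ell_w$ is bounded on it, and the \emph{width} of $w$ in $G$ is $\sup\ell_w$. For a set of words $W$ one defines $W(G)$ and $\ell_W$ in the same way. The \emph{stable $W$-length} of $g$ is $\lim \ell_W(g^n)/n$.
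\end{definition}

More generally, a subset $S\ni 1$ of a group \emph{generates boundedly} if the elements of $\langle S\rangle$ are products of a bounded number of elements of $S^{\pm1}$. By inserting trivial factors, we may arrange that these products all have the same length and the same pattern of signs.

\begin{theorem}[Stroud]\label{stroud}
Every word has finite width in every finitely generated metabelian group.
\end{theorem}

A proof is given in \cite[\S 2.3]{Seg}. We also need a variant for several words evaluated at the same point.

\begin{lemma}\label{waring}
Let $Q$ be a finitely generated metabelian group, and let $U<Q'$ be central in $Q$. Let $u=(u_1,\dots,u_L)$ be words in $k$ variables whose values in $Q$ lie in $U$. Then $\{u(g):g\in Q^k\}\subset U^L$ generates boundedly.
\end{lemma}

\begin{proof}
The $\Z[Q/Q']$-module $Q'$ is Noetherian, so $U$ is finitely generated. By the Artin--Rees lemma for the augmentation ideal, $U$ meets some term of the lower central series trivially. We may therefore assume that $Q$ is nilpotent. Dividing by a finite normal subgroup does not affect the conclusion, so we may also assume that $Q$ is torsion free. The logarithm to the Mal'cev Lie algebra is injective and additive on $U$. By the Baker--Campbell--Hausdorff formula, $p(n)=\log u(g_1^n,\dots,g_k^n)$ is a polynomial in $n$, and $p(0)=0$.

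The set $\{(n,n^2,\dots,n^d):n\in\Z\}$ generates boundedly. This follows by induction on $d$, since the $(d-1)$st finite difference at $n$, minus the one at $0$, equals $(0,\dots,0,d!\,n)$. Applying this to the multiples of $(1,\dots,1)$, we see that every multiple of $p(1)$ is a signed sum of a bounded number of values of $p$. Finitely many elements $u(g)$ generate the same group as all of them, so the lemma follows.
\end{proof}

\begin{definition}
Let $w(x_1,\dots,x_k)\in F'$. In the standard Cayley graph of $\Z^k$, label the edge from $\lambda$ to $\lambda+e_i$ by a variable $y_{i,\lambda}$. The word $w$ traces a closed path based at $0$. The word in the $y_{i,\lambda}$ spelled by this path is the \emph{derived word} $\partial w$.
\end{definition}

If $m\in\Z^k$, then in any group
\begin{equation}\label{rewrite}
w(a_1t^{m_1},\dots,a_kt^{m_k})=\partial w\bigl(y_{i,\lambda}\mapsto a_i^{t^{\lambda\cdot m}}\bigr).
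\end{equation}
An \emph{array} in a group $H$ is a finitely supported family $b=(b_{i,j})$ of elements of $H$, where $1\le i\le k$ and $j\in\Z$. Put
$$c_j(w,m,b)=\partial w\bigl(y_{i,\lambda}\mapsto b_{i,j-\lambda\cdot m}\bigr).$$

\begin{lemma}\label{derived}
Let $1\neq w\in F'$ and $v=\partial w$.
\begin{enumerate}
\item Every $w$-value in a group $G$ is a $v$-value in $G'$.
\item Suppose the conjugates $H^{s^j}$, $j\in\Z$, commute with each other. Let $b$ be an array in $H$, and $g_i=\bigl(\prod_j b_{i,j}^{s^j}\bigr)s^{m_i}$. Then
$$w(g)=\prod_j c_j(w,m,b)^{s^j}.$$
Every $v$-value $z$ in $H$ equals $c_0(w,m,b)$ for some $m,b$, and then $[z,h]=[w(g),h]$ for all $h\in H$.
\item The depth of $v$ is one less than that of $w$. We have $w\in F''(F')^p$ if and only if $v\in F'F^p$. If $u\in w(F)$, then $\partial u\in v(F)$.
\item If $x$ is a new variable, $[w,x]$ has the same depth as $w$.
\end{enumerate}
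\end{lemma}

\begin{proof}
(1) Put $\sigma(\lambda)=g_1^{\lambda_1}\cdots g_k^{\lambda_k}$. Substituting $\sigma(\lambda)g_i\sigma(\lambda+e_i)^{-1}\in G'$ for $y_{i,\lambda}$ makes $v$ telescope to $w(g)$.

(2) The formula is a case of \eqref{rewrite}. For generic $m$, the finitely many $\lambda$ occurring in $v$ have distinct products $\lambda\cdot m$, so the arguments of $c_0$ can be prescribed freely.

(3) Let $E$ be the free group on the $y_{i,\lambda}$, with $\Z^k$ acting by translation. The homomorphism to $E\rtimes\Z^k$ given by $x_i\mapsto y_{i,0}e_i$ sends each $u\in F'$ in these $k$ variables to $\partial u\in E$. So $w\in F^{(n)}$ implies $v\in E^{(n-1)}$, and $w\in F''(F')^p$ implies $v\in E'E^p$. The converses follow from (1) with $G=F$. The last assertion follows from (1) with $G=E\rtimes\Z^k$, for $k$ large enough.

(4) We have $\partial[w,x]=v\,y\,\bar v^{-1}y^{-1}$, where $\bar v$ is a copy of $v$ in new variables and $y$ is a further variable. This has the same depth as $v$.
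\end{proof}

The next two lemmas are known, and we include their short proofs. The first refines the diagonal trick of \cite{Cal}.

\begin{lemma}[Burago--Ivanov--Polterovich \cite{BIP}]\label{bip}
Suppose the conjugates $H^{s^j}$ commute with each other, and let $\hat H$ be the group they generate. Then every $z\in H'$ has the form $[a,b][s^{-1},h]$, with $a,b\in\hat H$ and $h\in\hat H'$.
\end{lemma}

\begin{proof}
Write $z=[a_0,b_0]\cdots[a_r,b_r]$ and $z_j=[a_j,b_j]\cdots[a_r,b_r]$. Take $a=\prod a_j^{s^j}$, $b=\prod b_j^{s^j}$ and $h=\prod_{j\ge1}z_j^{s^j}$. Then $[a,b]h^{s^{-1}}=zh$.
\end{proof}

Let $\Omega$ be a union of disjoint open intervals $J_1,\dots,J_n$, each preserved by $s\in\PL^+(I)$. We say that $s$ \emph{displaces} a compact set $Z\subset\Omega$ if it moves the convex hull $Z_i$ of $Z\cap J_i$ off itself for each $i$. In that case so does every nonzero power of $s$.

\begin{lemma}[Calegari \cite{Cal}]\label{displace}
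If $\Gamma<\PL^+(I)$ preserves $\Omega$ and has no global fixed point there, then every compact $Z\subset\Omega$ is displaced by an element of $\Gamma$.
\end{lemma}

\begin{proof}
Choose $s_1$ moving $Z_1$ off itself to the right. By induction on $n$, choose $s_2$ displacing $\bigcup_{i>1}(Z_i\cup s_1^{-1}Z_i)$. After inverting $s_2$ if necessary, it does not move $\min Z_1$ to the left. Then $s_1s_2$ displaces $Z$.
\end{proof}

\begin{corollary}\label{three}
Let $\Gamma$ be a normal subgroup of a group $G<\PL^+(I)$ preserving $\Omega$, and suppose that the elements of $\Gamma$ have compact support in $\Omega$. Suppose each compact subset of $\Omega$ is displaced by a member of $S\subset G$. Then every element of $\Gamma'$ is a product of three conjugates of elements $[s,h]^{\pm1}$ with $s\in S$, $h\in\Gamma$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{bip} to a finitely generated subgroup of $\Gamma$. Then use $[a,b]=[[a,s'],b]$, where $s'\in S$ displaces the union of the supports of $a$ and $b$.
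\end{proof}

\section{Subgroups of $\PL^+(I)$}

\begin{thmA}
Every word has finite width in every finitely generated subgroup of $\PL^+(I)$.
\end{thmA}

\begin{corollary}
For any $G<\PL^+(I)$, any set of words $W$ and any $g\in W(G)$, the lengths $\ell_W(g^n)$ are bounded. In particular, the stable $W$-length of $g$ is zero.
\end{corollary}

\begin{proof}
The element $g$ lies in a subgroup $w_1(H)\cdots w_r(H)$, where $H<G$ is finitely generated and $w_i\in W$. Apply Theorem~A to each factor.
\end{proof}

For the rest of this section, $G<\PL^+(I)$ is finitely generated. We first split $G''$ as a direct product, and then prove Theorem~A by induction on the depth of the word.

\subsection{The structure of $G''$}

The finitely many components of $I\setminus\fix(G)$ are the \emph{orbitals} of $G$. Each element of $G'$ is trivial near the ends of each orbital. Call an orbital \emph{full} if $G'$ has no global fixed point in it, \emph{abelian} if $G'$ acts trivially on it, and \emph{cyclic} otherwise.

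\begin{lemma}\label{cyclic}
Let $J$ be a cyclic orbital, and let $N_J$ be the set of elements of $G$ with a fixed point in $J$. Then $N_J$ is a normal subgroup with $G/N_J\cong\Z$. Its elements are trivial near the ends of $J$, and fix $Y=\fix(G')\cap J$ pointwise.
\end{lemma}

\begin{proof}
Any nonempty $G$-invariant subset of $J$, such as $Y$, accumulates at both ends. If $g$ fixes $x\in J$, it fixes the least $y\ge x$ in $Y$. Since $G$ acts on $Y$ through an abelian group, $Y\cap\fix(g)$ and $Y\setminus\fix(g)$ are both $G$-invariant. The first set is nonempty, so $g$, being $\PL$, is trivial near both ends. Hence the second set is empty. It follows that $N_J$ is the kernel of the slope homomorphism at the left end of $J$, and that $N_J\ne G$.

Suppose the group of slopes is not cyclic, so that it is dense in $\R_{>0}$. Translate the left end to $0$, and choose $y\in Y$ so that the generators and their inverses are linear on $[0,y]$. Any slope $\sigma<1$ is a product of slopes of these maps. Applying the contracting ones first shows that $\sigma y\in Y$. Thus $(0,y]\subset Y$, and the invariant set $J\setminus Y$ is empty. So $J$ is abelian, a contradiction.
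\end{proof}

Group the cyclic orbitals into \emph{classes} according to the subgroup $N_J$. For a class $C$, let $N_C$ be this subgroup, let $U_C$ be the union of the orbitals in $C$, and let $t=t_C\in G$ generate $G/N_C$. Let $G_C$ and $P_C$ be the restrictions of $G$ and $N_C$ to $U_C$, extended by the identity. Then $G_C=P_C\rtimes\langle t\rangle$, and $P_C$ is generated by the $\langle t\rangle$-conjugates of a finite set. If $C'\ne C$, then $N_{C'}\not\subset N_C$.

In each $J\in C$ choose a point $y_J\in\fix(G')$. Let $X_0$ be the union of the intervals between $y_J$ and $t(y_J)$. The \emph{cells} $X_j=t^j(X_0)$ tile $U_C$, and $P_C$ preserves each of them. The \emph{window} of $a\in P_C$ is the finite set of $j$ such that $a$ is nontrivial on $X_j$. The window of a tuple or an array is the union of the windows of its entries. Elements with disjoint windows commute, and conjugation by $t$ shifts windows by one.

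Let $U_*$ be the union of the full orbitals, and let $D$ be the restriction of $G''$ to $U_*$, extended by the identity.

\begin{lemma}\label{full}
The group $D$ is perfect, lies in $G''$, and is finitely normally generated in $G$. For every word $w\ne1$, it is a bounded subgroup of $w(G)$.
\end{lemma}

\begin{proof}
Let $a,b\in G'$. Let $\Gamma$ consist of the elements of $G'$ whose window in each class misses those of $a$ and $b$. We show that $\Gamma$ moves any given point $y$ of a full orbital $J$.

Choose $c\in G$ outside every $N_C$. We may assume that $c$ has a fixed point in $J$. Indeed, if $c$ moves every point of $J$ in the same direction, we can multiply it by an element of $G'$ so that some point moves the other way, and this does not change $c$ near the ends. After inverting $c$ if necessary, $c^n(y)$ converges to a point of $J$. Choose $h\in G'$ moving this point. For large $n$, the element $c^{-n}hc^n$ moves $y$ and lies in $\Gamma$.

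By Lemma~\ref{displace}, some $s\in\Gamma$ displaces the union of the supports of $a$ and $b$ in $U_*$. The elements $[a,s]$ and $[b,s^2]$ of $G''$ are supported in $U_*$, and their commutator is the restriction of $[a,b]$ to $U_*$. Hence $D\subset G''$ and $D=D'$. Since $[a,s]$ agrees with $a$ on the support of $a$ in $U_*$, the group $D$ has no global fixed point in $U_*$.

Since $G$ is finitely generated, some compact subset of $U_*$ meets every orbit in $U_*$. So some finite subset of $D$ has a normal closure $D_1$ without global fixed points in $U_*$. Lemma~\ref{displace} and Corollary~\ref{three} give $D=D'\subset D_1$.

For the last assertion it suffices, by Corollary~\ref{three}, to displace each compact $Z\subset U_*$ by a $w$-value in $D$. If $w$ has a nonzero exponent sum $e$, use $s^e$, where $s\in D$ displaces $Z$. Otherwise, by induction on depth, $Z$ is displaced by a $\partial w$-value $z$ in a finitely generated $H<D$. Let $s\in D$ displace the union of $Z$ and the support of $H$. Lemma~\ref{derived}(2) gives a $w$-value agreeing with $z$ on the convex hull of $Z$ in each orbital.
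\end{proof}

Call an element of $P_C$ \emph{pure} if it is the restriction of an element of $G'$ which is trivial on $U_{C'}$ for every $C'\ne C$. The pure elements form a normal subgroup of $G_C$.

\begin{lemma}\label{pure}
Each $a\in P_C$ agrees with a pure element on any prescribed finite set of cells. Moreover $G''=D\times\prod_C P_C'$.
\end{lemma}

\begin{proof}
Lift $a$ to $N_C$. If $s\notin N_C$ and $n$ is large, then $[a,s^n]\in G'$ agrees with $a$ on the prescribed cells. So we may assume $a\in G'$. Given $C'\ne C$, choose $s\in N_{C'}\setminus N_C$, and conjugate it by a power of $t_{C'}$ so that its window in $C'$ misses that of $a$. Then $[a,s^n]$ is trivial on $U_{C'}$, and also on each orbital where $a$ is trivial. Repeating this for every $C'$ proves the first statement.

Given $a,b\in P_C$, choose a pure $\tilde a$ agreeing with $a$ on the window of $b$, and then a pure $\tilde b$ agreeing with $b$ on the window of $\tilde a$. Then $[a,b]=[\tilde a,b]=[\tilde a,\tilde b]$. The commutator of the corresponding elements of $G'$ differs from this by an element of $D$. So $P_C'\subset G''$, and the decomposition follows.
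\end{proof}

\subsection{Reduction to a module}

Call a word $u$ \emph{good} if, for every finitely generated $H<\PL^+(I)$, it has finite width in $H$ and $u(H)$ is finitely normally generated in $H$.

\begin{lemma}\label{local}
If $u$ is good, then $u$ has finite width in $P_C$, and $u(P_C)$ is finitely normally generated in $G_C$.
\end{lemma}

\begin{proof}
Let $P_C$ be generated by the sets $\mathcal A^{t^i}$, where $\mathcal A$ is finite with window in $[-r,r]$. For an interval $S\subset\Z$, let $H_S$ be generated by the $\mathcal A^{t^i}$ with $i\in S$. Given a $u$-value in $P_C$, write its arguments as words in these generators. Let $z_S\in u(H_S)$ be the value obtained by deleting the generators with $i\notin S$. The restriction of $z_S$ to $X_j$ depends only on $S\cap[j-r,j+r]$. If $\beta-\alpha>2r$, then $[j-r,j+r]$ misses $\alpha$ or $\beta$. Checking on each cell therefore gives
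$$z_{[\alpha,\beta]}=z_{[\alpha,\beta-1]}\;z_{[\alpha+1,\beta-1]}^{-1}\;z_{[\alpha+1,\beta]}.$$
Hence $u(P_C)$ is generated by the $\langle t\rangle$-conjugates of $u(H_{[0,2r]})$. This proves the second assertion.

Let $K$ be the normal closure of $u(H_{[0,2r]})$ in $P_C$, and let $H=H_{[-2r,4r]}$. Generators with $i\notin[-2r,4r]$ commute with $K$, so $K\subset u(H)$. Now $u(P_C)$ is the product of the normal subgroups $K^{t^j}$. Group these according to $j$ modulo $8r+1$. Each of the $8r+1$ resulting factors lies in the verbal subgroup of a direct sum of conjugates of $H$. In such a direct sum, the width of $u$ is at most twice its width in $H$.
\end{proof}

Let $1\ne w\in F'$ and $v=\partial w$. Put
$$B_C=[v(P_C),P_C],\qquad M_C=v(P_C)/B_C,\qquad B=D\times\prod_C B_C .$$
The group $G$ acts on the abelian group $M_C$ through $G/N_C$. So $M_C$ is a module over $\Z[t_C^{\pm1}]$, which we write additively.

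\begin{lemma}\label{module}
Suppose $v$ and $[v,x]$ are good. Then $B$ is a bounded subgroup of $w(G)$ contained in $[w(G),G]$. The natural map
$$V:=w(G)/B\longrightarrow G'/G''\oplus\bigoplus_C M_C$$
is an embedding of finitely generated $\Z[G/G']$-modules, and $w(G)$ is finitely normally generated in $G$.
\end{lemma}

\begin{proof}
Let $z$ be a $v$-value in $P_C$, and let $a\in P_C$. By Lemma~\ref{derived}(2), with $s$ a large power of $t$, we have $[z,a]=[w(g),a]$ on $U_C$ for some $g\in G^k$. By Lemma~\ref{pure}, choose $\tilde a\in G'$ which is trivial on the other classes and agrees with $a$ on the window of $w(g)$. Then $[w(g),\tilde a]$ has length at most $2$, and differs from $[z,a]$ by an element of $D$. Lemma~\ref{local} for $[v,x]$ and Lemma~\ref{full} now show that $B$ is bounded, finitely normally generated, and contained in $[w(G),G]$.

The displayed map is defined by Lemma~\ref{derived}(1), and injective by Lemma~\ref{pure}. Each $M_C$ is finitely generated by Lemma~\ref{local} for $v$. Since $\Z[G/G']$ is Noetherian, $V$ is finitely generated, and the last assertion follows.
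\end{proof}

For $a\in P_C^k$ and $m\in\Z^k$, write $at^m=(a_1t^{m_1},\dots,a_kt^{m_k})$. Let $u\in w(F)$ be a word in $k$ variables, and let $\mu$ bound $|\lambda\cdot m|$ for the variables $y_{i,\lambda}$ in $\partial u$. By \eqref{rewrite}, in $M_C$ we have
\begin{equation}\label{sparse}
u(a^{t}t^m)=t\cdot u(at^m),\qquad u(aa't^m)=u(at^m)+u(a't^m),
\end{equation}
the second provided that the windows of $a$ and $a'$ are more than $2\mu$ apart.

\subsection{Proof of Theorem A}

We prove the following two statements for $w\neq1$, by induction on depth.
\begin{enumerate}
\item[(a)] The word $w$ is good.
\item[(b)] Suppose $w\in F'$. Let $u=(u_1,\dots,u_L)$ be words in $w(F)$, and let $G<\PL^+(I)$ be finitely generated. Then the set of values $u(g)$ generates boundedly in $\bigl(w(G)/[w(G),G]\bigr)^L$.
\end{enumerate}

\medskip
\noindent{\bf Case 1:} depth $0$.

Here we show that both $w$ and $[w,x]$ are good. Let $e\ne0$ be an exponent sum of $w$, so that every $e$th power is a $w$-value. Apply Corollary~\ref{three} with $\Gamma=G'$ and $S$ the set of $e$th powers. It shows that $G''$ lies in both verbal subgroups, with lengths at most $6$. By Theorem~\ref{stroud}, both words have finite width. The group $G/w(G)$ is finitely generated, metabelian and of finite exponent, hence finite. So $w(G)$ is finitely generated, and $[w(G),G]$ is finitely normally generated.

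\medskip
\noindent{\bf Case 2:} depth $1$.

Lemma~\ref{module} applies, by Case 1. Let $T=(w(G)\cap G'')/B$. This is a submodule of $\bigoplus M_C$; let $T_C$ be its projection to $M_C$. If $H<P_C$ is finitely generated, then $H/[v(H),H]$ is central-by-finite by Case 1, so its derived subgroup is finite by Schur's theorem. Hence $P_C'/B_C$ is a torsion group, and so is $T$. Being a finitely generated module, $T$ is killed by some integer $e>0$.

The group $w(G)/[w(G),G]$ is finitely generated abelian. The kernel of its map to $Q=G/G''[w(G),G]$ is a quotient of $T$, and is therefore finite. So (b) follows from Lemma~\ref{waring}.

For (a) it suffices, by Theorem~\ref{stroud}, to show that $T$ is bounded in $G/B$. Fix $C$ and $t=t_C$. For each $C'\ne C$ choose $s_{C'}\in N_{C'}\setminus N_C$, and put
$$\rho=\prod_{C'\ne C}(1-s_{C'}),\qquad q_C=(t-1)\rho\in\Z[G/G'].$$
Then $\rho$ kills $M_{C'}$ for $C'\ne C$. On $M_C$, the element $q_C$ acts as a Laurent polynomial in $t$ with extreme coefficients $\pm1$. Hence $q_CT=q_CT_C$ has finite index in $T_C$, and $\bigoplus_C q_CT$ has finite index in $T$. It remains to bound $q_CT$.

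\begin{claim}
For each $z\in V$ there is $R>0$ such that the elements $\sum_{j\in S}t^jq_Cz$, for finite $S\subset R\Z$, form a bounded set.
\end{claim}

We may assume that $z=w(g)$. Write $g_i=a_it^{m_i}$ with $a_i\in N_C$, and put $c_i=[t,a_i]$, so that $c_ig_i=g_i^t$. Take $R$ large in terms of $g$, and then $n$ large in terms of $S$. Define
$$h_i=\bigl(a_i^{1-|S|}\bigr)^{t^n}\Bigl(\prod_{j\in S}a_i^{t^j}\Bigr)t^{m_i},\qquad h_i'=\Bigl(\prod_{j\in S}c_i^{t^j}\Bigr)h_i .$$
By \eqref{sparse}, the equation
\begin{equation}\label{difference}
w(h')-w(h)=\sum_{j\in S}t^j\bigl(w(g^t)-w(g)\bigr)
\end{equation}
holds in $M_C$. It also holds in $G'/G''$. Indeed, multiplying the arguments of $w$ on the left by elements $\gamma_i\in G'$ changes the value there by $\sum d_i\gamma_i$. The coefficients $d_i\in\Z[G/G']$ are Fox derivatives, which depend only on the arguments modulo $G'$, and $h_i\equiv g_i$ modulo $G'$. After multiplication by $\rho$, equation \eqref{difference} therefore holds in $V$. Its left side then has length bounded independently of $S$, which proves the claim.

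Choose finitely many $z_l\in T$ whose projections generate $T_C$ over $\Z[t^{\pm1}]$, and a common $R$ for them. Every element of $q_CT$ has the form $\sum_l p_l(t)q_Cz_l$, where the $p_l$ have coefficients in $\{0,\dots,e-1\}$. Each $p_l$ is a sum of at most $eR$ polynomials $t^i\sum_{j\in S}t^j$ with $S\subset R\Z$. So $q_CT$ is bounded.

\medskip
\noindent{\bf Case 3:} depth at least $2$.

By Lemma~\ref{derived}, the words $v$ and $[v,x]$ lie in $F'$ and have smaller depth than $w$. So Lemma~\ref{module} applies, and $v$ satisfies (b). Since $w(G)\subset G''$, we have $V\subset\bigoplus M_C$.

Let $u=(u_1,\dots,u_L)$ be words in $w(F)$ in $k$ variables. We show that the values $u(g)\in V^L$ generate boundedly. Taking $u=(w)$ gives (a), since $B$ is bounded. The general case gives (b), since $B\subset[w(G),G]$.

Fix $C$ and $t=t_C$. Let $m\in\Z^k$, and let $b$ be an array in $P_C$. Since $\partial u_l\in v(F)$, the elements $c_j(u_l,m,b)$ define a vector $c_j(m,b)\in M_C^L$. For $n\in\Z$ put
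$$\Phi_n(m,b)=\sum_j t^{nj}c_j(m,b)\in M_C^L .$$
Say that $n$ is \emph{large} for $b$ if it exceeds the diameter of the window of $b$. In that case Lemma~\ref{derived}(2) gives
\begin{equation}\label{realize}
\Phi_n(m,b)=u(at^{nm}),\qquad\text{where } a_i=\prod_j b_{i,j}^{t^{nj}} .
\end{equation}
Let $\Sigma_C\subset M_C^L$ be the $\Z[t^{\pm1}]$-submodule generated by the $\Phi_n(m,b)$ for which $b$ is pure (i.e.\ has pure entries) and $n$ is large for $b$. We regard $\Sigma_C$ as a subgroup of $\bigoplus_{C'}M_{C'}^L$.

\smallskip
\emph{Step 1. Every element of $\Sigma_C$ is a signed sum of a bounded number of values $u(g)$ with $g\in G^k$.}

Suppose $a\in P_C^k$ is pure. Lift its entries to elements of $G'$ which are trivial on the other classes. On those classes the entries of $at^{nm}$ are then powers of $t$, so they commute. Hence $u(at^{nm})\in M_C^L$, with all other components zero, is a value of $u$ in $G$.

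The module $\Sigma_C$ is finitely generated, so it is enough to treat the multiples of one generator $\Phi=\Phi_n(m,b)$. Let $H$ be generated by the entries of $b$. Consider the arrays $b'$ in $H$ which are trivial at every index where $b$ is. The coordinates of the $c_j(m,b')$ are given by a fixed finite list of words in $v(F)$, evaluated at the entries of $b'$. By (b) for $v$ and $H$, there is $\kappa$ such that every integer multiple of $\Phi$ is an alternating sum of $\kappa$ elements $\Phi_n(m,b')$. By \eqref{realize}, these have the form $u(at^{nm})$, where $a$ is pure and has its window in a fixed finite set.

Choose $R$ so that the translates of this set by $R\Z$ are far enough apart for \eqref{sparse} to apply, with $nm$ in place of $m$. Let $p(t)$ be a Laurent polynomial whose exponents are all congruent modulo $R$. Expand each term of $p(t)\Phi$ as an alternating sum, and use \eqref{sparse} to merge the summands in each of the $\kappa$ positions. This writes $p(t)\Phi$ as an alternating sum of $\kappa$ elements $u(at^{nm})$ with $a$ pure. An arbitrary Laurent polynomial therefore needs at most $\kappa R$ values.

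\smallskip
\emph{Step 2. If $b$ is pure, then $\Phi_n(m,b)\in\Sigma_C$ for every $n\in\Z$.}

The sequence $n\mapsto\Phi_n(m,b)$ satisfies the linear recurrence with characteristic polynomial $\prod_j(\xi-t^j)$, where $j$ runs over the indices with $c_j(m,b)\ne0$. The constant term is a unit of $\Z[t^{\pm1}]$, so we can run the recurrence backwards from large $n$.

\smallskip
\emph{Step 3. We have $\Phi_1(m,b)\in\Sigma_C$ for every array $b$ in $P_C$.}

Fix a finite set $S$ of indices $(i,j)$, and let $\phi:P_C^S\to M_C^L/\Sigma_C$ be induced by $\Phi_1(m,\cdot)$. By Step 2, $\phi$ vanishes on pure arrays. Also $\phi(bb')=\phi(b)+\phi(b')$ if $b$ and $b'$ have disjoint windows.

Let $b$ be arbitrary and let $p$ be pure. By Lemma~\ref{pure} there is $b'$, with window disjoint from those of $b$ and $p$, such that $bb'$ is pure. Then $bpb'=bb'p$ is pure as well. Hence $\phi(bp)=-\phi(b')=\phi(b)$.

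Now let $b_1,b_2$ be arbitrary. By Lemma~\ref{pure} we can write $b_2=b'p$, where $p$ is pure and the window of $b'$ misses that of $b_1$. Then
$$\phi(b_1b_2)=\phi(b_1b')=\phi(b_1)+\phi(b')=\phi(b_1)+\phi(b_2),$$
so $\phi$ is a homomorphism. It vanishes on arrays with just one nontrivial entry, because $\partial u_l\in v(F)\subset F'$. Therefore $\phi=0$.

\smallskip
\emph{Step 4. For every $g\in G^k$, the component of $u(g)$ in $M_C^L$ lies in $\Sigma_C$.}

On $U_C$ write $g=at^m$ with $a\in P_C^k$. Let $\mu$ bound $|\lambda\cdot m|$ for the variables in all the $\partial u_l$. For $r\ge2\mu$, define an array $b^{(r)}$ by $b^{(r)}_{i,j}=a_i^{t^{-j}}$ for $0\le j\le r$, with all other entries trivial. Then $t^jc_j(m,b^{(r)})$ is obtained from the words $\partial u_l$ by the substitution
$$y_{i,\lambda}\mapsto\begin{cases}a_i^{t^{\lambda\cdot m}}&\text{if }0\le j-\lambda\cdot m\le r,\\ 1&\text{otherwise.}\end{cases}$$
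For $j<\mu$ the result depends only on $j$. For $j>r-\mu$ it depends only on $r-j$. For $\mu\le j\le r-\mu$ it equals $u(at^m)$, by \eqref{rewrite}. Hence
$$u(at^m)=\Phi_1(m,b^{(r+1)})-\Phi_1(m,b^{(r)}),$$
which lies in $\Sigma_C$ by Step 3.

\smallskip
By Step 4, the group generated by the values $u(g)$ lies in $\bigoplus_C\Sigma_C$. By Step 1, it is boundedly generated by these values. This completes the induction, and the proof of Theorem~A. \qed

\section{Sharpness}\label{sharp}

\begin{thmB}
Let $w\ne1$ be a word. If $w\notin F''(F')^p$ for every prime $p$, then the width of $w$ in $d$-generator subgroups of $\PL^+(I)$ is bounded in terms of $w$ and $d$. Otherwise, $w$ has arbitrarily large width in $2$-generator subgroups.
\end{thmB}

\begin{proof}
{\bf Case 1:} $w\notin F''(F')^p$ for every $p$.

By Theorem~\ref{stroud} for the free metabelian group of rank $d$, it suffices to show that $G''\subset w(G)$, with lengths bounded in terms of $w$ alone. For $w\notin F'$ this was done above. So let $w\in F'$. By Lemma~\ref{derived}(3), the exponent sums $e_{i,\lambda}$ of $v=\partial w$ have greatest common divisor $1$. Thus every element of every group is a $v$-value. By Lemmas~\ref{displace} and~\ref{derived}(2),
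\begin{equation}\label{two}
\ell_w([a,b])\le2\qquad\text{for all }a,b\in G'.
\end{equation}

Call a word $\omega$ in variables $\eta_j$, $j\in\Z$, \emph{short} if the elements $\omega(\eta_j\mapsto h^{s^j})$ lie in $w(G)$, with length bounded independently of $G$, $h\in G'$ and $s\in G$. The short words form a shift-invariant subgroup, which contains the commutator subgroup by \eqref{two}. So they form the preimage of an ideal $\mathfrak a\subset\Z[\xi^{\pm1}]$ under the abelianization $\eta_j\mapsto\xi^j$.

Choose $m$ so that the $\lambda\cdot m$ occurring in $v$ are distinct. By \eqref{rewrite}, $\mathfrak a$ contains $\sum_\lambda e_{i,\lambda}\xi^{n\lambda\cdot m}$ for all $i$ and $n$. By Cramer's rule it contains each $e_{i,\lambda}\Delta$, where $\Delta$ is the Vandermonde determinant of the $\xi^{\lambda\cdot m}$. Hence it contains $\Delta$, and so $(\xi^{-e}-1)^r$ for some $e,r\ge1$ depending only on $w$.

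Now let $H<G'$ be finitely generated, let $s$ displace its support, and let $\hat H$ be as in Lemma~\ref{bip}. Put $\sigma=s^{-e}$ and $\delta(h)=[\sigma,h]$. We have just shown that the iterate $\delta^r$ has uniformly bounded image on $\hat H$. Given $z\in\hat H'$, Lemma~\ref{bip} applied to a finitely generated subgroup of $\hat H$ gives $z=[a,b][\sigma^n,h]$ for some large $n$, with $a,b\in\hat H$ and $h\in\hat H'$. Setting $h_1=h^{\sigma^{n-1}}\cdots h^\sigma h\in\hat H'$, we get
$$z=[a,b]\,\delta(h_1)\,[h_1,h].$$
In the metric on $\hat H'$ given by commutator length in $\hat H$, the map $\delta$ is $2$-Lipschitz, and every point is thus within distance $2$ of $\delta(\hat H')$. So every point is within distance $2^{r+1}$ of $\delta^r(\hat H')$. Together with \eqref{two}, this gives the required bound.

\medskip
\noindent{\bf Case 2:} $w\in F''(F')^p$ for some $p$.

Call a group \emph{admissible} if it is finitely generated and embeds in $\PL^+(I)$. Such groups are closed under direct products and under $K\mapsto K\wr\Z$. Given an admissible $K$, let $G=\langle a,t\rangle<K\wr\langle t\rangle$, where the coordinates of $a\in\bigoplus K$ generate $K$. By Lemma~\ref{derived}(1) and (2), with $s$ a large power of $t$, the zeroth coordinates of the $w$-values in $G$ are exactly the $\partial w$-values in $K$. So the width of $w$ in $G$ is at least the width of $\partial w$ in $K$.

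It therefore suffices to show that each nontrivial $v(x_1,\dots,x_k)\in F'F^p$ has unbounded width in admissible groups. By the same construction and induction on depth, we may assume $v\notin F''$.

There are cyclic $p$-groups $R=\Z/p^b$ and $Z=\Z/p^a$ such that $v$ is a law in $R$ and in $Z$, but not in $R\wr Z$. If $v\in F'$, take $a,b$ large: by Lemma~\ref{derived}(2), $v$ is not a law in $\Z\wr\Z$. Otherwise take $b=1$, and let $p^a$ be the highest power of $p$ dividing all exponent sums of $v$. This works because $R\wr Z$ has an element of order $p^{a+1}$.

Given $r$, list the elements $z_1,\dots,z_n$ of $v(R\wr Z^r)$. They lie in the base group, so they define an element $z=(z_1,\dots,z_n)\in v(\Gamma)$, where $\Gamma=R^n\wr Z^r$. Suppose that $\ell_v(z)<r/k$. Then the images in $Z^r$ of all the arguments used to express $z$ are killed by some surjection $Z^r\to Z$. The induced map $\Gamma\to R^n\wr Z$ sends these arguments into the base group, where $v$ is a law. So it kills $z$. This makes $v$ a law in $R\wr Z$, a contradiction. Thus $v$ has width at least $r/k$ in $\Gamma$.

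It remains to see that $\Gamma$ is a quotient of an admissible group. Let $\Lambda=\Z[\Z^r]$, with augmentation ideal $\mathfrak m$. Some power $\mathfrak m^c$ maps to zero in $R[Z^r]$. Each homomorphism $\varphi:\Z^r\to\Z$ induces $\varphi_*:\Lambda\to\Z[\xi^{\pm1}]$. By Taylor expansion, $f\in\mathfrak m^c$ if and only if every $\varphi_*f$ vanishes to order $c$ at $\xi=1$. These are linear conditions on the finite rank free abelian group $\Lambda/\mathfrak m^c$, so finitely many $\varphi$ suffice. For these $\varphi$, the ideal $\mathfrak b=\bigcap\ker\varphi_*$ lies in $\mathfrak m^c$. The group $(\Lambda/\mathfrak b)^n\rtimes\Z^r$ then maps onto $\Gamma$, and embeds in $\Z^r\times\prod_\varphi(\Z^n\wr\Z)$.
\end{proof}

\begin{remark}
Countable direct sums of subgroups of $\PL^+(I)$ embed in $\PL^+(I)$. So the proof shows that every nontrivial word in $F'F^p$ has infinite width in some infinitely generated subgroup. A word lying in no $F'F^p$ takes every value in every group.
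\end{remark}

\begin{example}
Theorem~A fails for piecewise linear homeomorphisms of $\R$ with finitely many breakpoints. Let $\alpha,\beta>1$ be algebraically independent. Let $G$ be generated by $x\mapsto x+1$, by $x\mapsto\beta x$, and by the map $a$ which is the identity for $x\le0$ and is $x\mapsto\alpha x$ for $x\ge0$. Then $G$ preserves $A=\Z[\alpha^{\pm1},\beta^{\pm1}]$, and acts on $X=A/(\alpha-1)A=\Z[\beta^{\pm1}]$ with $a$ acting trivially. By the chain rule,
$$g\mapsto\sum_{x\in A}\log_\alpha\bigl(g'(x^+)/g'(x^-)\bigr)\,\delta_{[g(x)]}\in\Z[X]$$
is a cocycle. It gives a surjection from $G$ to $\Gamma=\Z[X]\rtimes(X\rtimes\langle\beta\rangle)$.

The group $\Gamma'$ lies in $\Z\wr X$, and contains $(\beta-1)X$ and every $\delta_x-\delta_0$. So if $x_1,\dots,x_r\in(\beta-1)X$ are linearly independent, $\Gamma''$ contains $z=\sum_i(2\delta_0-\delta_{x_i}-\delta_{-x_i})$. A product of $\ell$ commutators in $\Z\wr X$ dies in $\Z\wr(X/X_1)$ for some $2\ell$-generator subgroup $X_1<X$. But $z$ dies only if every $x_i$ lies in $X_1$, which forces $2\ell\ge r$. Hence the word $[[y_1,y_2],[y_3,y_4]]$ has infinite width in $\Gamma$, and so in $G$. Note that $G$ and all its subgroups satisfy the vanishing theorem of \cite{CFLM}.
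\end{example}

\begin{remark}
Several ingredients above are classical. The derived word is Reidemeister--Schreier rewriting, in the form behind the Magnus and Shmel'kin embeddings. Lemma~\ref{waring} adapts the methods used for nilpotent and metabelian groups in \cite{Rom,Seg}. The use of commutators to remove orbitals goes back to Brin and Squier \cite{BS}, and Corollary~\ref{three} is essentially in \cite[\S2]{GG}. The condition $w\notin F''(F')^p$ in Theorem~B is the one by which Jaikin-Zapirain \cite{JZ} characterized the nontrivial words of finite width in all finitely generated pro-$p$ groups.
\end{remark}

\end{document}
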